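\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Chk}{\textsc{Check}}
\newcommand{\hash}{\mathsf{hash}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\tO}{\widetilde{O}}

\title{Multi-Party Computation with Abort:\\
Optimal Communication and Locality in One Protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maliciously secure computation with abort among $n$ parties, at least
$h$ of them honest, in a point-to-point network with no broadcast channel and no
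public-key infrastructure. Bartusek et al.\ (PODC 2024) showed that this task
requires $\Omega(n^2/h)$ bits of communication and locality $\Omega(n/h)$, where
locality is the number of peers with which a party communicates. They matched
each bound by a different protocol, and asked whether a trade-off between the two
measures is inherent.

We show that it is not. In their model, and under the same assumption (LWE), we
give a protocol with communication $\tO(n^2/h)$ and locality $\tO(n/h)$. The best
previous communication at this locality was $\tO(n^3/h)$. More generally, a
deterministic insecure protocol with a fixed communication pattern, in which party
$i$ handles $B_i$ bits, can be made secure so that party $i$ handles
$\tO(B_i+n/h)$ bits. These bounds are for short inputs and outputs, and hide a
polynomial in the security parameter and the circuit depth. We also show how to
dispense with all setup, and how to make the abort unanimous.

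Finally, we prove two lower bounds. The first shows that our locality is optimal
also in its dependence on the error probability. The second shows that
straight-line simulation with $\ell$-bit inputs requires
$\widetilde\Omega(\ell n^2/h)$ bits, which our protocol matches.
\end{abstract}

\section{Introduction}

In secure multi-party computation, $n$ parties evaluate a function of their
private inputs although some of them may cheat. Protocols that tolerate a
dishonest majority usually assume a broadcast channel. A point-to-point network
without trusted setup cannot provide such a channel once a third of the parties
are corrupted~\cite{PSL}. Goldwasser and Lindell~\cite{GL} showed that secure
computation is possible all the same, for any number of corruptions, if each
honest party is allowed to abort instead of producing the output.

In a large network two costs of such a protocol matter. One is the total number of
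bits sent. The other is the \emph{locality}~\cite{BGT}, the largest number of
peers with which one party communicates. Bartusek, Bergamaschi, Khoury, Mutreja
and Paradise~\cite{BBKMP} studied both as functions of $n$ and of a known lower
bound $h$ on the number of honest parties. They proved that $\Omega(n^2/h)$ bits
and locality $\Omega(n/h)$ are necessary. Assuming a common random string and the
hardness of Learning with Errors (LWE), they gave the first three protocols in the
following table.

\begin{center}
\begin{tabular}{lll}
\hline
Protocol & Communication & Locality\\
\hline
\cite[Theorem 1]{BBKMP} & $\tO(n^2/h)$ & $n-1$\\
\cite[Theorem 2]{BBKMP} & $\tO(n^3/h)$ & $\tO(n/h)$\\
\cite[Theorem 4]{BBKMP} & $\tO(n^3/h^{3/2})$ & $\tO(n/\sqrt h)$\\
Corollary~\ref{cor:general} below & $\tO(n^2/h)$ & $\tO(n/h)$\\
\hline
\end{tabular}
\end{center}

\noindent
They raised the question whether a trade-off between the two costs is inherent.
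Their third protocol gives an intermediate point, but leaves open whether the two
optima can be reached together. For example, when a constant fraction of the
parties is honest, their protocol with near-linear communication has a party that
talks to everybody, and their protocol with polylogarithmic locality has quadratic
communication. We settle the question by reaching both optima, for every $h$.

\paragraph{Balanced protocols.}
A finer measure is the \emph{load} of a party, the number of bits that it sends
and receives. With more than two thirds of the parties honest, polylogarithmic
locality is known given a public-key infrastructure~\cite{BGT}, and balanced
protocols are known given one broadcast per party~\cite{BCP}. For a dishonest
majority, Boyle, Jain, Prabhakaran and Yu~\cite{BJPY} compile any protocol with a
fixed communication pattern into a secure one of essentially the same maximum
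load. Against malicious parties their compiler relies on setup and on succinct
non-interactive arguments of knowledge (SNARKs) with a strong extraction property.
We obtain a compiler from LWE alone, at an additive cost of $\tO(n/h)$ per party.
In our model this cost is necessary.

\subsection{Our techniques and contributions}

Our main result, Theorem~\ref{thm:main}, is this compiler. Applied to the protocol
that collects the inputs along a tree, it gives the last row of the table, in
$O(\log n)$ rounds. Applied to a distributed evaluation of a circuit of size $s$,
it gives load $\tO(s/n+n/h)$ for every party.

Like~\cite{BBKMP}, we use a self-elected committee that holds a decryption key,
and a random graph of degree about $n/h$ in which the honest parties are
connected. The local protocols of~\cite{BBKMP} flood this graph with many
different messages. The graph has about $n^2/h$ edges, so optimal communication
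leaves room for only a few short messages on each edge. We therefore use the graph
only for verification. The data travels along fixed routes, on which every
intermediate party may be corrupted.

The parties run the insecure protocol under homomorphic encryption, and hash all
of its messages into one Merkle root. Each party then proves to its neighbors in
the graph, by Kilian's interactive argument~\cite{Kilian}, that its own part of the
hashed transcript is correct. Every corrupted party has an honest neighbor. No
honest party sees the whole computation, but together they check all of it, and a
single complaint stops the committee before it decrypts. The proofs all refer to
the same root and none refers to another proof. Hence their witnesses can be
extracted separately by rewinding, and no knowledge assumption is needed. The same
neighbors receive the encrypted inputs, which is how the simulator learns the
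inputs of the corrupted parties.

Several of these ingredients have been used before. Running an insecure protocol
under homomorphic encryption and verifying it succinctly is the approach
of~\cite{BJPY}; see also~\cite{FGKS}. Letting the participants check pieces of a
hashed aggregation tree goes back to work on sensor networks~\cite{CPS06}. The
Honeycrisp system~\cite{Honeycrisp} combines such checks with a decryption
committee, for sums computed by a central server when almost all users are honest.
Our contribution is a way to combine them that tolerates $n-h$ corruptions,
assumes no means of agreement, and meets the lower bounds.

We add two extensions. The common random string can be removed, if one settles for
stand-alone security. The abort can be made unanimous, with no increase in the
asymptotic communication of honest runs. We also sharpen both lower bounds
of~\cite{BBKMP}, to account for the error probability and for the input length.

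\paragraph{Organization.}
Section~\ref{sec:model} defines the model and Section~\ref{sec:tools} develops our
tools. The protocol and its analysis are in Section~\ref{sec:protocol}, the
extensions in Section~\ref{sec:ext}, and the lower bounds in
Section~\ref{sec:lower}. Section~\ref{sec:concl} lists open problems. The appendix
states the known cryptographic results on which we rely.

\section{Secure computation in a point-to-point network}\label{sec:model}

\paragraph{Notations.}
The parties are $1,\dots,n$. The set of honest parties is $\calH$, and
$|\calH|\ge h$. Party $i$ holds $x_i\in\{0,1\}^\ell$, and all parties wish to learn
$f(x)\in\{0,1\}^m$. The security parameter is $\lambda$. The quantities $n,\ell,m$
and all circuit sizes are polynomially bounded in $\lambda$, and $\poly(\cdot)$
stands for a fixed polynomial that does not depend on these bounds. An event holds
\emph{with overwhelming probability} if it fails with probability
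$\lambda^{-\omega(1)}$.

\subsection{Definition of the model}

We use the model of~\cite{BBKMP}. The network is synchronous, and every two parties
share a private authenticated channel. There is a common random string and no other
setup. A non-uniform polynomial-time adversary corrupts up to $n-h$ parties before
the first round. It controls them arbitrarily, and may choose their messages in a
round after seeing the messages sent to them in that round.

In the \emph{ideal execution}, a simulator submits inputs for the corrupted parties
to a trusted party, which also holds the honest inputs. The simulator learns the
resulting value $y$ of $f$. It then decides, for each honest party, whether that
party outputs $y$ or $\bot$.

\begin{definition}
A protocol \emph{securely computes $f$ with abort} if the following hold.
\begin{itemize}
\item When all parties are honest, they all output $f(x)$ with overwhelming
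probability.
\item For every adversary there is a polynomial-time simulator such that no
polynomial-time environment distinguishes the real execution from the ideal one.
The environment chooses the inputs, interacts with the adversary (or the simulator)
throughout, and sees the outputs.
\end{itemize}
\end{definition}

The simulator cannot rewind the environment, so this is \emph{straight-line}
simulation. In \emph{stand-alone} security the environment communicates with the
adversary only before and after the execution. The abort is \emph{unanimous} if the
simulator must make the same decision for all honest parties.

The \emph{load} of a party is the number of bits that it sends or reads. The
\emph{locality} is the largest number of peers to which a party sends or from which
it reads. In our protocol all messages have prescribed lengths, and unexpected
messages are ignored. A party that misses an expected message \emph{aborts}: it
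outputs $\bot$ and sends nothing more. A party that has not aborted is \emph{live}.

\begin{definition}
A \emph{plain protocol} for $f$ is a deterministic protocol, given by circuits of
bounded fan-in, at the end of which party $1$ knows $f(x)$. The sender, receiver,
round and length of each message are fixed in advance. Its \emph{depth} is the depth
of the circuit formed by all the local computations together. No security is
required.
\end{definition}

\subsection{Comparison to other models}

In~\cite{BBKMP} costs are measured in runs where all parties are honest. Our lower
bounds apply to this measure. The upper bounds of Section~\ref{sec:protocol} are
stronger, since they hold for each honest party in every run. The original model
of~\cite{GL} has no common random string, and we treat it in
Section~\ref{sec:nosetup}. Unlike the protocols of~\cite{BGT,BCP}, ours does not
guarantee output delivery, which is impossible with this many corruptions.

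\section{Tools for verification in a sparse network}\label{sec:tools}

Fix a parameter $\kappa\le\lambda$ with $\kappa=\omega(\log\lambda)$, for example
$\kappa=\log^2\lambda$. Let
$$p=\min\{1,\kappa/h\},\qquad d=\lceil 2pn\rceil=O(\kappa n/h),\qquad
r=\lceil\log_{3/2}n\rceil~.$$
By the Chernoff bound, a set that contains each party independently with
probability $p$ has more than $d$ elements with probability at most
$e^{-\kappa/3}$.

\subsection{The audit graph}

Each party $u$ forms a set $A_u$ by including every other party independently with
probability $p$. It aborts if $|A_u|>d$, and otherwise sends a one-bit greeting to
each party of $A_u$. A party that is greeted more than $d$ times aborts. The
\emph{neighbors} of $u$ are the parties of $A_u$ and those that greeted $u$. In
addition, each party decides to be a \emph{volunteer} independently with
probability $p$. Up to details, both kinds of sampling are as in~\cite{BBKMP}.

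\begin{lemma}\label{lem:graph}
With overwhelming probability:
\begin{enumerate}
\item $|A_u|\le d$ for every honest $u$;
\item every corrupted party belongs to $A_u$ for some honest $u$;
\item some honest party is a volunteer;
\item the graph on $\calH$ with the edges $\{u,v\}$, $v\in A_u$, has diameter at
most $2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
All items are trivial if $p=1$, so let $p=\kappa/h$. The first follows from the
Chernoff bound. Since $(1-p)^h\le e^{-\kappa}$, the second and third fail with total
probability at most $(n+1)e^{-\kappa}$.

For the last item, suppose that a set $S\subseteq\calH$ of size
$1\le s\le|\calH|/2$ has fewer than $s/2$ honest neighbors outside $S$. They are
contained in a set $S'\subseteq\calH\setminus S$ of size $\lfloor s/2\rfloor$. No
edge joins $S$ to $\calH\setminus(S\cup S')$, which has at least $h/4$ elements. For
given $S,S'$ this has probability at most $(1-p)^{sh/4}\le e^{-\kappa s/4}$. Hence
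such an $S$ exists with probability at most $\sum_{s\ge1}(n^2e^{-\kappa/4})^s$,
which is negligible. If there is no such $S$, every ball grows by a factor of at
least $3/2$ per step until it contains more than half of $\calH$. Any two balls of
radius $r$ therefore meet.
\end{proof}

These events depend only on the coins of the honest parties, and we assume from now
on that they hold. We denote by $v^*$ the first honest volunteer. For a corrupted
party $j$, we denote by $a(j)$ the first honest party $u$ with $j\in A_u$.

\subsection{The consistency check}

Suppose that each live party holds a string of a publicly known polynomial length.
It views the string as the list of coefficients of a polynomial over the field with
$2^\lambda$ elements. The procedure \Chk\ has rounds $0,\dots,2r$. In round $0$,
each live party sends to its neighbors a fresh random point and the value of its
polynomial at that point. It aborts if a pair that it receives does not fit its own
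polynomial. In each later round, each live party sends one bit to its neighbors.
Recall that a missing message causes an abort.

\begin{lemma}\label{lem:check}
With overwhelming probability, if some honest party is live at the end of \Chk,
then all honest parties were live at its start and held the same string.
\end{lemma}

\begin{proof}
Suppose that all honest parties are live at the start but their strings are not all
equal. Then two adjacent honest parties hold different polynomials. These agree at a
fresh random point with negligible probability, so both parties abort in round $0$.
Thus, if the conclusion fails, some honest party $u$ is not live after round $0$.

A live honest party knows all its edges in the graph of Lemma~\ref{lem:graph}, and
expects a message on each of them in every round. By induction on $t$, every honest
party within distance $t$ of $u$ has aborted after round $t$. Take $t=2r$.
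\end{proof}

We also use the fixed binary tree in which the children of party $i$ are $2i$ and
$2i+1$. We say that party $1$ \emph{publishes} a string if the string is passed down
this tree, and the parties then run \Chk\ on their copies. Publishing $b$ bits takes
$O(\log n)$ rounds and load $O(b+d\lambda)$. Party $1$ and the tree are not trusted.
By Lemma~\ref{lem:check}, a single honest party can veto the string by aborting
before \Chk.

\subsection{Encrypted runs and their records}\label{sec:records}

Fix a plain protocol $\rho$ for $f$, of depth $D$. We use three independently
generated objects: keys $(pk,sk)$ for the encryption scheme of
Theorem~\ref{thm:basic}; keys $(ek,dk)$ for the homomorphic scheme of
Theorem~\ref{thm:fhe}, for depth $D+\poly(\lambda)$; and a collision-resistant
function $\hash$. Let $\widehat{sk}$ be a bitwise encryption of $sk$ under $ek$, and
let
$$K=(pk,\ ek,\ \widehat{sk},\ \hash)~.$$
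The length of $K$ is $\poly(\lambda,D)$. For a string $c$, let $\dec_i(sk,c)=z$ if
$c$ decrypts under $sk$ to a pair $(i,z)$ with $z\in\{0,1\}^\ell$, and let
$\dec_i(sk,c)=0^\ell$ otherwise.

The \emph{encrypted program} of party $i$ takes $K$ and a string $c_i$ of the length
of a ciphertext. It evaluates the circuit $\dec_i(\cdot,c_i)$ homomorphically on
$\widehat{sk}$. It then runs the program of party $i$ in $\rho$ on the result, gate
by gate, sending a ciphertext in place of each bit. These programs are deterministic
and use no secrets. Let $w(K,c)$ be the output of party $1$ when all of them are run
correctly on $c=(c_1,\dots,c_n)$. For \emph{every} $c$ we have
\begin{equation}\label{eq:correct}
\Dec_{dk}\bigl(w(K,c)\bigr)=f\bigl(\dec_1(sk,c_1),\dots,\dec_n(sk,c_n)\bigr)~.
\end{equation}

We hash a run of these programs by a Merkle tree of fixed shape. There is a
\emph{position} $i$ for each string $c_i$. There is also a position $(i,j)$ for each
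directed link used by $\rho$, which holds the concatenation of all messages from $i$
to $j$. Party $i$ owns the positions $i$ and $(i,j)$. It hashes their contents, and
combines the results by a balanced binary hash tree into a value $\tau_i$. Let
$$\sigma_i=\hash(\tau_i,\sigma_{2i},\sigma_{2i+1})~,$$
where $\sigma_j$ is a fixed string for $j>n$. The root is $\sigma=\sigma_1$.

An \emph{opening} of a string at a position consists of the $O(\log n)$ sibling
values that lead from this string to $\sigma$. Openings of two different strings at
one position yield a collision of $\hash$: follow the two computations upwards to
the first node where they agree.

\begin{definition}
A \emph{record} of party $i$ for $(K,\sigma,w)$ consists of strings, each with an
opening, for position $i$ and for all links into and out of $i$. We require that the
encrypted program of $i$, run on $K$, the string at position $i$ and the incoming
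strings, produces the outgoing strings. For $i=1$ we also require that it outputs
$w$.
\end{definition}

A record can be tested by a circuit of polynomial size, which every party can
construct from $i$ and $(K,\sigma,w)$.

\begin{lemma}\label{lem:records}
Suppose that we are given, for every party $i$, a record for $(K,\sigma,w)$, and a
string $c_i$ with an opening at position $i$. If $w\ne w(K,c)$, then a collision of
$\hash$ can be found in polynomial time.
\end{lemma}

\begin{proof}
If two different strings are opened at one position, we have a collision. Otherwise
the record of each party $i$ uses $c_i$, and the records at the two ends of each
link agree on its contents. The messages that a program sends in a round depend only
on its input and on the messages of earlier rounds. By induction on the round, all
messages in the records are those of the correct run on $(K,c)$. The record of party
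$1$ then gives $w=w(K,c)$.
\end{proof}

\section{The protocol}\label{sec:protocol}

\begin{theorem}\label{thm:main}
Assume LWE. Let $\rho$ be a plain protocol for $f$ with depth $D$, $R$ rounds and
locality $\Delta$, in which party $i$ has load $B_i$. For every $1\le h\le n$ there
is a protocol that securely computes $f$ with abort against $n-h$ corruptions, has
$R+O(\log n)$ rounds and locality $\Delta+O(\kappa n/h)$, and in which an honest
party $i$ has load at most
$$\Bigl(B_i+(\ell+m)\,\frac nh\Bigr)\cdot\poly(\lambda,D)~.$$
\end{theorem}

\subsection{Description and cost}

The committee runs the protocol $\Gamma$ of Theorem~\ref{thm:committee} for the
following two-phase functionality. Each member supplies a random seed, and the XOR
of the seeds is used as the coins that generate $K$ and $dk$. The first phase
outputs $K$. The second takes a public string $w$ and outputs $\Dec_{dk}(w)$.

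\begin{enumerate}
\item \textbf{Election.} The parties set up the audit graph. Lists of volunteers are
merged up the binary tree. Each list is padded to $d$ entries, and a party aborts if
its list would be longer. Party $1$ publishes the final list $L$. A volunteer that
is missing from its copy aborts before \Chk, as does a party whose copy is empty or
malformed. The parties named in $L$ are the \emph{members}.

\item \textbf{Keys.} The members run the first phase of $\Gamma$. The first member
sends $K$ to party $1$, which publishes it. A member whose copy differs from its own
output in $\Gamma$ aborts before \Chk.

\item \textbf{Evaluation.} Party $i$ computes an encryption $c_i$ of $(i,x_i)$ under
$pk$. The parties run the encrypted programs, and party $1$ obtains a string $w$.

\item \textbf{Commitment.} The values $\sigma_i$ are computed up the binary tree, and
party $1$ publishes $(\sigma,w)$. The sibling values are passed down the tree, so
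that each party can open its own positions. For each link $(i,j)$, party $i$ sends
the opening of that position to $j$. A party aborts unless the strings that it used,
sent and received in Step~3 now form a record.

\item \textbf{Audit.}
\begin{enumerate}
\item Each party $i$ sends $c_i$ and its opening to all its neighbors. A party that
receives an invalid opening aborts.
\item Each party $i$ proves to each of its neighbors, by the argument of
Theorem~\ref{thm:kilian}, that it knows a record of party $i$. The arguments run in
parallel, with independent coins. A party that rejects an argument aborts.
\item The parties run \Chk\ on the empty string.
\end{enumerate}

\item \textbf{Output.} The members run the second phase of $\Gamma$ on $w$. The first
member sends the result $y$ to party $1$, which publishes it. A member whose copy
differs from its own result aborts before \Chk. Each party that is still live
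outputs its copy of $y$.
\end{enumerate}

\begin{lemma}\label{lem:cost}
The protocol has the costs stated in Theorem~\ref{thm:main}. When all parties are
honest, they all output $f(x)$ with overwhelming probability.
\end{lemma}

\begin{proof}
When all parties are honest, the first abort can only be caused by a set $A_u$, a
set of greetings, or the set of volunteers having more than $d$ elements. This has
negligible probability, and the output is correct by~\eqref{eq:correct}.

A party communicates with its $\Delta$ peers in $\rho$, with $O(d)$ neighbors and
members, and with $O(1)$ further parties. Step~3 takes $R$ rounds, and every other
step takes $O(\log n)$.

Up to factors $\poly(\lambda,D)$, the load of party $i$ is $d$ in Steps~1 and~2,
$B_i$ in Step~3, $B_i+m+d$ in Step~4, $d\ell$ in Step~5, and $dm$ in Step~6. For
Step~4 we used that party $i$ lies on at most $B_i$ links. For Step~5 we used that an
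argument costs $\poly(\lambda)$ bits, whatever the length of the record. Finally,
$d=O(\lambda n/h)$.
\end{proof}

\subsection{Security}

Fix an adversary and an environment, and let $\mathbf G_0$ be the real execution. We
first remove $\Gamma$. For this purpose we regard $v^*$ as the \emph{only} honest
member. The environment, the adversary, the other honest parties, and the code that
$v^*$ runs outside $\Gamma$ together form an environment for $\Gamma$, which controls
all the other members. In particular, we do not need $\Gamma$ to provide any
agreement among the honest members. That is supplied by Lemma~\ref{lem:check}.

Let $\mathbf G_1$ be the experiment in which the common random string and the
messages of $v^*$ in $\Gamma$ are produced by the simulator $S_\Gamma$ of
Theorem~\ref{thm:committee}. It is indistinguishable from $\mathbf G_0$. The seed of
$v^*$ is uniform and is hidden from $S_\Gamma$, so we can describe $\mathbf G_1$ as
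follows.
\begin{itemize}
\item The experiment generates the keys with fresh coins. In Step~2 it gives $K$ to
$S_\Gamma$, and $v^*$ obtains $K$ or aborts.
\item If $v^*$ is live at the start of Step~6 and holds $w$, the experiment gives
$y=\Dec_{dk}(w)$ to $S_\Gamma$, and $v^*$ obtains $y$ or aborts. There is no other use
of $dk$.
\end{itemize}

For an honest party $i$, let $c_i$ be the ciphertext that it computes in Step~3. For
a corrupted party $j$, let $c_j$ be the string that $a(j)$ receives from $j$ in
Step~5(a). We use the all-zero string for any $c_i$ that is left undefined. The next
lemma is the main step of the proof.

\begin{lemma}\label{lem:audit}
In $\mathbf G_1$, with overwhelming probability, if $v^*$ is live at the start of
Step~6, then all honest parties have used the key $K$ of the experiment, and $v^*$
holds $w=w(K,c)$.
\end{lemma}

\begin{proof}
Consider the complete state of the experiment at the end of Step~5(a). Call it
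\emph{regular} if the events of Lemma~\ref{lem:graph} hold, and all honest parties are
live, hold the key $K$ of the experiment, and hold the same pair $(\sigma,w)$. In a
regular state every honest party has a record, and every $c_i$ has an opening that is
known to an honest party. Call the state \emph{bad} if it is regular and
$w\ne w(K,c)$.

Apply Lemma~\ref{lem:check} to Steps~2, 4 and~5(c). With overwhelming probability, if
$v^*$ is live at the start of Step~6, then the state was regular and the honest
parties accepted all arguments in Step~5(b). It remains to bound the probability that
the state is bad and the honest parties accept all arguments.

Suppose that this probability is at least $2/q$, for a polynomial $q$ and infinitely
many $\lambda$. Then with probability at least $1/q$ the experiment reaches a bad state
from which all arguments are accepted with conditional probability at least $1/q$. Fix
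such a state. For a corrupted party $j$, define a prover $P_j$ as follows. It continues
the whole experiment from this state, except that in the argument given by $j$ to
$a(j)$, the verifier is played by an outside party. The coins of that verifier are
fresh and are used nowhere else, so $P_j$ is accepted with probability at least $1/q$.

By Theorem~\ref{thm:kilian}, the extractor obtains from $P_j$ a record of party $j$
with probability at least $1/q'$, for a polynomial $q'$. Records can be tested, so
$\lambda q'$ independent attempts produce one except with probability $e^{-\lambda}$.
We do this separately for each corrupted $j$, always starting from the same state. We
then hold records of all the parties for the same $(K,\sigma,w)$, and
Lemma~\ref{lem:records} yields a collision.

This gives a collision finder. On input $\hash$, it places this function in $K$, runs
$\mathbf G_1$ to the end of Step~5(a), and carries out the extractions. It runs in
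polynomial time and succeeds with probability at least $(1-ne^{-\lambda})/q$ for
infinitely many $\lambda$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cost} it remains to construct a simulator. Let $x'_i=x_i$ for honest
$i$, and $x'_j=\dec_j(sk,c_j)$ for corrupted $j$. We change $\mathbf G_1$ three times.

In $\mathbf G_2$ the experiment uses $y=f(x')$ in Step~6, in place of $\Dec_{dk}(w)$.
By Lemma~\ref{lem:audit} and~\eqref{eq:correct}, the two values are equal with
overwhelming probability. The key $dk$ is no longer used.

In $\mathbf G_3$ we replace $\widehat{sk}$ by an encryption of zeros. Since $dk$ is not
used, this is indistinguishable from $\mathbf G_2$ by the semantic security of the
homomorphic scheme. The key $sk$ is now used only to compute $x'_j$ for corrupted $j$.

In $\mathbf G_4$ each honest party $i$ encrypts $(i,0^\ell)$ in place of $(i,x_i)$. By
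Lemma~\ref{lem:check} applied to Step~2, with overwhelming probability an honest party
that reaches Step~3 encrypts under the key $pk$ of the experiment. Hence $\mathbf G_3$
and $\mathbf G_4$ are indistinguishable by chosen-ciphertext security. Indeed, the
reduction obtains the honest ciphertexts as its challenges, and computes $x'_j$ with
its decryption oracle. The only queries that it cannot make are those where $c_j$
equals the ciphertext of an honest party $i$. In that case the plaintext begins with
$i\ne j$ in both experiments, so $x'_j=0^\ell$.

In $\mathbf G_4$ the honest inputs are used only to compute $f(x')$. Our simulator runs
$\mathbf G_4$, playing the honest parties and the adversary, and lets the adversary
communicate with the environment. When $f(x')$ is needed, it submits
$(x'_j)_{j\notin\calH}$ to the trusted party and uses the answer. At the end it releases
the output to those honest parties whose simulated copies are live. If $v^*$ never
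starts Step~6, it submits zeros and makes all honest parties abort.

By Lemma~\ref{lem:check} applied to Step~6, with overwhelming probability an honest
party is live at the end of $\mathbf G_4$ only if $v^*$ obtained $f(x')$ and that party
holds the same value. So the ideal execution is statistically close to $\mathbf G_4$.
The simulator is straight-line: rewinding was used only by the collision finder in
Lemma~\ref{lem:audit}.
\end{proof}

\subsection{Arbitrary functions}

We can now answer the question of~\cite{BBKMP}.

\begin{corollary}\label{cor:general}
Assume LWE. Every function with a polynomial-size circuit of depth $D$ can be securely
computed with abort against $n-h$ corruptions, in $O(\log n)$ rounds, with locality
$O(\kappa n/h)$ and total communication $(\ell+m)\,(n^2/h)\cdot\poly(\lambda,D)$.
\end{corollary}

\begin{proof}
Let $\rho$ pass all inputs up the binary tree to party $1$, which evaluates the circuit.
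Then $\Delta\le3$, $R=O(\log n)$ and $\sum_iB_i=O(\ell n\log n)$. Sum the loads in
Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:balanced}
Assume LWE. If $f$ has a circuit of size $s$ and depth $D$, with bounded fan-in and
fan-out, then it can be securely computed with abort against $n-h$ corruptions with
locality $O(\kappa n/h)$, so that every party has load at most
$\bigl(s/n+(\ell+m)n/h\bigr)\cdot\poly(\lambda,D)$.
\end{corollary}

\begin{proof}
Divide the gates evenly among the parties. Each party is the source and the destination
of $b=O(s/n+\ell+m)$ wires. By K\"onig's edge-coloring theorem, the wires split into $b$
partial permutations of the parties. Each of these can be routed on vertex-disjoint paths
in the Bene\v{s} network with $2^{\lceil\log n\rceil}$ rows, which has bounded degree and
$O(\log n)$ columns~\cite{Benes}. Let each party play at most two rows, and evaluate the
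circuit layer by layer along these routes. This is a plain protocol of depth $D$ with
$\Delta=O(\log n)$ and $B_i=O(b\log n)$.
\end{proof}

For example, if one percent of the parties are honest, they can compute the majority of
their votes with $\poly(\lambda)$ bits and $O(\kappa)$ peers per party.

\section{Two extensions}\label{sec:ext}

\subsection{Removing the common random string}\label{sec:nosetup}

\begin{theorem}\label{thm:nosetup}
Theorem~\ref{thm:main} and its corollaries hold with no setup at all, with stand-alone
security, at the price of $d^2\cdot\poly(\lambda)$ additional rounds.
\end{theorem}

\begin{proof}
Only $\Gamma$ uses the common random string, whose length is $\poly(\lambda,D)$. After
Step~1 the members generate it by the usual commit-and-prove coin toss
(cf.~\cite{Lindell}). Each member $j$ sends to the others a perfectly binding commitment
to a random string $s_j$. It proves to each of them in zero knowledge that it knows an
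opening. Then each member announces $s_j$, and proves to each of the others in zero
knowledge that this is the committed value. The proofs are run one at a time, and a member
that rejects a proof aborts. The result is $\bigoplus_js_j$. This adds
$d\cdot\poly(\lambda,D)$ to the load of a member, and no new peers.

Regard this phase as a two-party protocol between $v^*$ and everybody else. By
Theorem~\ref{thm:basic} and sequential composition~\cite{Canetti}, we may treat the proofs
that involve $v^*$ as ideal. Given a uniform string $s$, simulate $v^*$ as follows. Commit
to zeros, and read the other strings $s_j$ from the witnesses in the first proofs. Announce
$s\oplus\bigoplus_{j\ne v^*}s_j$, and report all proofs by $v^*$ as accepted. The announced
string is uniform, so the hiding property makes this indistinguishable from the real phase.
By perfect binding, $v^*$ either aborts or obtains $s$.

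No party has used its input so far, so the simulator can carry out this phase by itself,
including any rewinding. We take for $s$ the string produced by $S_\Gamma$, and continue
from $\mathbf G_1$ as before. That proof treats all other members as corrupted in $\Gamma$,
so it does not matter which strings they obtained.
\end{proof}

\subsection{Unanimous abort}

Fitzi et al.~\cite{FGHHS} obtain unanimous abort by first distributing signature keys, and
then using them to agree on whether a failure occurred. We do the same with the keys of
the committee only. The agreement uses the signature chains of Dolev and Strong~\cite{DS},
in the committee form of~\cite{CPS20}.

\begin{theorem}
The protocols of Theorems~\ref{thm:main} and~\ref{thm:nosetup} can be given unanimous
abort with $O(d)$ additional rounds. The bounds on load and locality then hold, with
overwhelming probability, in runs where all parties are honest.
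\end{theorem}

\begin{proof}
Each volunteer adds a signature verification key to its entry in $L$, and aborts before
\Chk\ if the entry has been altered. A \emph{$t$-certificate} consists of signatures on the
word ``abort'' by $t$ distinct members. We append a closing phase. All parties that were
live after Step~1 take part in it, even if they aborted later.

First, each party that has aborted sends a complaint to all members. A complaint counts as
a $0$-certificate. Then come stages $t=1,\dots,d$, of two rounds each. In the first round,
a volunteer that has just received a $(t-1)$-certificate, and has not yet signed, adds its
signature and sends the result to all parties. In the second, a party that has just
received a $t$-certificate changes its output to $\bot$ and forwards one such certificate to
all members. Outputs are released after stage $d$. If all parties are honest and none has
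aborted, nothing is sent.

If no honest party is live after Step~6, they all output $\bot$. Otherwise, by
Lemma~\ref{lem:check}, all of them take part and hold the same $L$. If $v^*$ ever signs,
they all output $\bot$. So suppose that $v^*$ never signs. Then no honest party complained.
Suppose that an honest party receives a $t$-certificate in stage $t$. Barring a forgery, it
contains no signature of $v^*$, so $t<d$. It is forwarded to $v^*$, which signs in stage
$t+1$, a contradiction. Hence all honest parties keep their outputs. The closing phase uses
no inputs, so the simulator simply runs it before releasing the output.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Throughout this section $2\le h\le n/2$, messages are nonempty, and a common random string
is allowed.

\subsection{Locality}

The following theorem is a quantitative form of the isolation attack
of~\cite{BBCL,BBKMP}.

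\begin{theorem}\label{thm:lowloc}
Let $f$ be non-constant and let $q\le n/8$ be an integer. Suppose that in an honest run on
any input, with probability at least $3/4$, all parties output $f(x)$ and each exchanges
messages with at most $q$ peers. Then an adversary that corrupts $n-h$ parties can make two
honest parties output different values, neither of them $\bot$, with probability at least
$\frac12e^{-6qh/n}$.
\end{theorem}

\begin{proof}
Take inputs $x,x'$ that differ at only one party and have $f(x)\ne f(x')$, and let $v$ be
another party. The actual input is $x$. The honest set consists of $v$ and a uniformly random
set $U$ of $h-1$ other parties.

The adversary maintains two runs. In the run $E$, on input $x$, it plays the corrupted
parties and a copy of $v$, against the real parties of $U$. In the run $E'$, on input $x'$,
it plays copies of all parties other than $v$, against the real $v$. The common string and
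the coins of the parties and their copies define $E$ and $E'$ as two complete honest runs,
whose joint distribution does not depend on $U$. With probability at least $1/2$ both are
correct, and the set $N$ of peers of $v$ in either run has size at most $2q$.

If $U\cap N=\emptyset$, then in neither run does a message pass between $v$ and $U$. By
induction on the rounds, the real $v$ has its view in $E'$, and the parties of $U$ have their
views in $E$. (This is the synchronous case of rectangularity for one party against the rest;
cf.~\cite{RU}.) So they output $f(x')$ and $f(x)$, respectively. Given the two runs, the
probability that $U$ avoids $N$ is at least
$$\Bigl(1-\frac{h-1}{n-2q}\Bigr)^{2q}\ \ge\ \Bigl(1-\frac{4h}{3n}\Bigr)^{2q}
\ \ge\ e^{-6qh/n}~,$$
since $1-z\ge e^{-2z}$ for $0\le z\le2/3$.
\end{proof}

Such a disagreement never occurs in the ideal execution. Hence a secure protocol with locality
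at most $n/8$ has locality $\omega(\log\lambda)\cdot n/h$. Corollary~\ref{cor:general} attains
every bound of this form, up to a constant factor.

\subsection{Communication with long inputs}

In Step~5(a) each encrypted input is sent to about $n/h$ parties. We show by a compression
argument that straight-line simulation cannot avoid this cost. In the function $\Sel$, party
$i$ holds $z_i\in\{0,1\}^\ell$ and $\alpha_i\in\mathbb Z_{n\ell}$. Let $z$ be the concatenation
of the $z_i$, with its bits $z[t]$ indexed by $t\in\mathbb Z_{n\ell}$. The output is the single
bit $z[\alpha]$, where $\alpha=\sum_i\alpha_i$.

\begin{theorem}\label{thm:lowcom}
An $R$-round protocol that securely computes $\Sel$ with abort against $n-h$ corruptions, with
straight-line simulation, sends
$\Omega\bigl(\ell n^2/(h\log(nR))\bigr)$ bits in honest runs.
\end{theorem}

\begin{proof}
Suppose that honest runs send at most $C$ bits with overwhelming probability, and let all
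inputs be uniform. By averaging and Markov's inequality, some set $\calH$ of $h$ parties
receives at most $b=\lfloor10hC/n\rfloor$ bits with probability at least $0.9-o(1)$. Let
$\calT$ be its complement.

The adversary corrupts $\calT$ and only relays messages. The environment runs the parties of
$\calT$ honestly, but falls silent if they are about to send more than $b$ bits to $\calH$ in
total. It accepts if the first honest party outputs $z[\alpha]$. It accepts with probability at
least $0.9-o(1)$ in the real execution, and hence in the ideal one.

Consider the ideal execution. Let $M$ be the sequence of bits that the simulator receives from
the environment before it submits its inputs, each with its sender, receiver and round. Then
$M$ takes at most $(2n^2R+1)^b$ values. Let $(z'_j,\alpha'_j)_{j\in\calT}$ be the submitted
inputs (zeros if there are none), and put $z'_i=z_i$ for $i\in\calH$. Define
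$$g[t]=z'\Bigl[t+\sum_{j\in\calT}(\alpha'_j-\alpha_j)\Bigr]~.$$
An honest party that produces an output other than $\bot$ outputs $g[\alpha]$. The simulator has
no information on the honest inputs when it submits, so $\alpha$ is uniform and independent of
$(z,g)$. Thus $g[t]\ne z[t]$ with probability at most $1/8$ for a uniform $t$ and large
$\lambda$. At least half of the positions belong to $\calT$, so the average error probability
over these positions is at most $1/4$. The bits of $z_\calT$ are independent and uniform, and
the binary entropy of $1/4$ is less than $5/6$. By Fano's inequality and concavity,
$$I(z_\calT;g)\ \ge\ |\calT|\,\ell/6\ \ge\ n\ell/12~.$$

Let $W$ consist of the simulator's coins, $z_\calH$ and $\alpha_\calT$. Then $W$ is independent
of $z_\calT$, and $(M,W)$ determines $g$. Therefore
$$I(z_\calT;g)\ \le\ I(z_\calT;M\mid W)\ \le\ b\log(2n^2R+1)~.$$
The two inequalities give the bound on $C$.
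\end{proof}

The function $\Sel$ has circuits of logarithmic depth, so Corollary~\ref{cor:general} matches
this bound up to a factor $\poly(\lambda)$.

\section{Conclusions and open problems}\label{sec:concl}

For secure computation with abort, optimal communication and optimal locality are compatible.
Up to a polynomial in the security parameter and the depth, securing a plain protocol with short
inputs and outputs costs each party an additive $n/h$ bits.

Several questions remain. We use homomorphic encryption, and it would be interesting to obtain
the same bounds for small circuits from oblivious transfer alone. Our protocol with unanimous
abort is local only when nobody cheats, and we do not know whether it can be kept local under
attack. Finally, Theorem~\ref{thm:lowcom} does not apply to stand-alone security, where the term
$\ell n/h$ in the load might be replaced by $\ell+n/h$.

\appendix
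\section{Background in cryptography}

We state the known results that we use. By LWE we mean the form of the assumption that underlies
leveled homomorphic encryption~\cite{GSW,MW}, with a subexponential ratio of modulus to noise.
All security is against circuits of polynomial size.

\begin{theorem}[\cite{GSW}]\label{thm:fhe}
Under LWE, for every depth bound $D$ there is a semantically secure public-key bit encryption
scheme, with keys, ciphertexts and running times of size $\poly(\lambda,D)$, and a deterministic
operation on ciphertexts for each Boolean gate. Applying these operations along a circuit of depth
at most $D$ to fresh encryptions of its inputs gives ciphertexts that decrypt to its outputs.
\end{theorem}

We take the noise to be bounded, so that decryption never fails. A public key together with an
encryption is then a perfectly binding commitment, which is opened by revealing the coins of both.

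\begin{theorem}[\cite{PW,Goldreich}]\label{thm:basic}
Under LWE the following exist.
\begin{enumerate}
\item Signatures, and collision-resistant hash functions for inputs of arbitrary length, with keys
and outputs of length $\poly(\lambda)$.
\item Public-key encryption secure against adaptive chosen-ciphertext attacks, with keys of length
$\poly(\lambda)$. By hybrid encryption, a message of polynomial length $\ell$ has a ciphertext of
length $\ell+\poly(\lambda)$, and decryption has depth $\poly(\lambda)$.
\item Zero-knowledge strong proofs of knowledge for NP, with $\poly(\lambda)$ rounds and no setup.
They realize, with stand-alone security, the ideal proof in which the prover hands a witness to a
trusted party, which tells the verifier whether it is valid.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Kilian,BG}; see also~\cite{CDGSY}]\label{thm:kilian}
If collision-resistant hash functions exist, then there is a four-message argument for the
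satisfiability of polynomial-size circuits with communication $\poly(\lambda)$. A prover that knows
a satisfying assignment runs in polynomial time and is always accepted. Moreover, for all
polynomials $s,q$ there are a polynomial-time oracle algorithm $\mathsf{Ext}$ and a polynomial $q'$
such that the following holds for all large $\lambda$. If a circuit $\Phi$ and a prover $P$ have
size at most $s(\lambda)$, and $P$ is accepted on $\Phi$ with probability at least $1/q(\lambda)$,
then $\mathsf{Ext}^P(\Phi)$ finds a satisfying assignment with probability at least
$1/q'(\lambda)$.
\end{theorem}

A \emph{two-phase functionality} for $k$ parties takes inputs $r_1,\dots,r_k$ and gives
$F_1(r_1,\dots,r_k)$ to all of them. Later it takes a public string $w$, chosen by the environment,
and gives them $F_2(r_1,\dots,r_k,w)$.

\begin{theorem}[\cite{MW,PS}, in the form of {\cite[Remark 8 and Theorem 9]{BBKMP}}]
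\label{thm:committee}
Assume LWE. Consider a two-phase functionality for $k\le n$ parties, with inputs of $a$ bits,
outputs of $b$ bits in total, and circuits of depth $D$. There is a constant-round point-to-point
protocol that realizes it with abort, with a straight-line simulator, when all parties but one are
maliciously corrupted. It uses a common random string of length $\poly(\lambda,D,a)$, and each party
has load at most $kb\cdot\poly(\lambda,D,a)$.
\end{theorem}

We use two features of this construction, which is described in the proof
of~\cite[Theorem 9]{BBKMP}. First, its cost is spread evenly, as stated above. Each party sends to
each other party a public key, an encryption of its input, and one partial decryption per output bit,
all with non-interactive zero-knowledge proofs. Second, the common string consists of a matrix for the
encryption scheme and a string for the proofs. The simulator generates it without reference to which
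parties take part or which of them is honest. The committee may therefore be chosen after the string
is known, as it is in~\cite{BBKMP}.

\end{document}
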